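\documentclass[amsfonts,amssymb,amsmath,twocolumn,floatfix]{revtex4}

\usepackage[USenglish]{babel}
\usepackage{hyperref}

\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Optimal probes of the Schr{\"o}dinger-Newton equation in Stern-Gerlach-like experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Whether a quantum state gravitates on itself, as the Schr{\"o}dinger-Newton equation asserts, is an open experimental question. Stern-Gerlach interferometers have been proposed to settle it. Here we find the largest signal that any experiment can give. In a time~$T$, no probability departs from its standard value by more than $\sin(3\sqrt{3}\,ET/16\hbar)$, up to the time at which this reaches unity. The energy~$E$ is the largest Di{\'o}si-Penrose energy available to the system, and arbitrary states, controls, measurements, and feedback are allowed. A spin-$1/2$ sphere approaches the bound at every~$T$. For weak signals, the optimum needs $16/27$ of the runs required by the best two-arm proposals. It is also approached by a multi-arm interferometer whose signal vanishes identically in every linear theory, whatever the stray fields and decoherence.
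\end{abstract}

\maketitle

\section{Introduction}

It is not known what gravitational field is produced by a body in a spatial superposition. If gravity is quantized, each branch carries its own field. If the field is classical and is sourced by the mean mass density, all branches feel the same potential, and one is led to the Schr{\"o}dinger-Newton (SN) equation of Di{\'o}si and Penrose~\cite{diosi84,penrose96}. This equation is nonlinear, and it can be tested with a single massive body, for instance a mechanical oscillator~\cite{yang13,grossardt16}.

A particularly direct test uses a spin embedded in a microcrystal of mass~$m$ and radius~$R$. If a Stern-Gerlach device splits the crystal into two arms with weights $\cos^2\beta$ and $\sin^2\beta$, self-gravity produces a relative phase proportional to $\cos 2\beta$~\cite{hatifi20,grossardt21}. Aguiar and Matsas~\cite{aguiar23} estimated this phase for packets of width $\sigma\gg R$. Gro{\ss}ardt~\cite{grossardt24} treated $\sigma\ll R$, where the phase is largest and tends to $(ET/\hbar)\cos2\beta$ for distant arms, with $E=6Gm^2/5R$ and $T$ the duration. Li {\em et al.}~\cite{li26} have recently based a detailed nanodiamond design on the same expression. With the best weights and readout, these phases change a probability by at most $ET/4\hbar$. This leaves open how much could be gained with other states, or with control during the run. The question is sharpened by the fact that nonlinear dynamics can separate nearby states exponentially fast~\cite{childs16}.

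Here we solve the optimization exactly. Let $D$ be the difference between the SN and standard probabilities of an event. Over all experiments on the crystal that last at most~$T$, we show that
\begin{equation}
    \sup |D| = \sin\left[\min\left(\kappa\frac{ET}{\hbar},\frac{\pi}{2}\right)\right],
    \quad
    \kappa\equiv\frac{3\sqrt3}{16}.
    \label{main}
\end{equation}
The upper bound holds for any system of bodies, with $E$ the largest Di{\'o}si-Penrose energy between two of its configurations. The optimal state keeps three quarters of the weight in one narrow packet and disperses the rest. We also give a multi-arm version with an explicit error bound. Its signal is exactly zero under any linear evolution, so the apparatus does not have to be modeled in order to exclude standard quantum mechanics.

Some of the ingredients are known. We use the geometric form of the time-energy relation~\cite{anandan90}, and the idea of driving a system so as to cancel one of two candidate Hamiltonians~\cite{childs00,aharonov02}. In those works the Hamiltonians do not depend on the state, whereas here the state also creates the signal. The number $\kappa^2=27/256$ is known in graph theory, where the largest variance of the degrees of an $n$-vertex graph is $27n^2/256-O(n)$~\cite{ahlswede78,bell92,caro00}. We give a short proof of the continuum version that we need. Spins larger than $1/2$ have been considered before in tests of gravitationally induced entanglement~\cite{tilly21,braccini23}.

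Section~\ref{sec2} sets up the two theories to be compared. The upper bound is derived in Sec.~\ref{sec3}. Section~\ref{sec4} constructs the experiments that approach it. Numbers and comparisons with earlier proposals are given in Sec.~\ref{sec5}, and we conclude in Sec.~\ref{sec6}.

\section{The Schr{\"o}dinger-Newton equation for extended bodies}\label{sec2}

Let $X$ denote the configuration (positions and orientations) of one or more bodies, and let $\rho_X\geq0$ be the corresponding mass density. The state may also involve spins, light, quantum memories, and an environment. We call these auxiliary systems and neglect their gravity. Define
\begin{equation}
    K(X,X')\equiv G\int d^3\vec x\,d^3\vec y\;\frac{\rho_X(\vec x)\rho_{X'}(\vec y)}{|\vec x-\vec y|},
\end{equation}
which we assume to be bounded. If $\mu_\Psi$ is the probability distribution of~$X$ in the state~$\Psi$, the SN equation reads~\cite{diosi84,giulini14}
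\begin{align}
    i\hbar\,\partial_t\Psi&=[H(t)+U_\Psi(X)]\Psi,
    \label{SN}\\
    U_\Psi(X)&\equiv-\int K(X,X')\,d\mu_\Psi(X'),
\end{align}
where $H(t)$ is the linear, nongravitational Hamiltonian. For normalized states the $L^1$ distance between $\mu_\Psi$ and $\mu_{\Psi'}$ is at most $2\|\Psi-\Psi'\|$, so that
\begin{equation}
    \sup|U_\Psi-U_{\Psi'}|\leq2\,(\sup K)\,\|\Psi-\Psi'\|.
    \label{lip}
\end{equation}
Hence Eq.~\eqref{SN} has a unique global solution whenever $H(t)$ generates a unitary evolution. In standard quantum mechanics the Newtonian energy is an operator, and the state~$\Phi$ obeys
\begin{equation}
    i\hbar\,\partial_t\Phi=\left[H(t)-\tfrac12K(X,X)\right]\Phi.
    \label{QM}
\end{equation}

The two equations are related through the Di{\'o}si-Penrose energy~\cite{diosi87,penrose96,diosi07},
\begin{equation}
    W(X,X')\equiv\tfrac12K(X,X)+\tfrac12K(X',X')-K(X,X').
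\end{equation}
It is nonnegative, because $1/|\vec x-\vec y|$ is a positive-definite kernel. The Hamiltonian in Eq.~\eqref{SN} minus the one in Eq.~\eqref{QM} equals
\begin{equation}
    V_\Psi(X)\equiv\int W(X,X')\,d\mu_\Psi(X'),
    \label{V}
\end{equation}
plus a number that does not depend on~$X$. We set
\begin{equation}
    E\equiv\sup_{X,X'}W(X,X').
\end{equation}

For a homogeneous sphere, $K$ depends only on the distance~$d$ between the two centers~\cite{giulini14,grossardt24}. With $x=d/R$,
\begin{equation}
    K(d)=\frac{Gm^2}{R}
    \begin{cases}
    \frac65-\frac{x^2}{2}+\frac{3x^3}{16}-\frac{x^5}{160}, & x\leq2,\\[2pt]
    1/x, & x\geq2.
    \end{cases}
    \label{Ksphere}
\end{equation}
Then $W=K(0)-K(d)$ and
\begin{equation}
    E=K(0)=\frac{6Gm^2}{5R},
    \quad
    f\equiv\max|K'|=\frac{25E}{64R},
    \label{Ef}
\end{equation}
the maximum slope occurring at $d=R$. In this case $K(X,X)$ is constant, and Eq.~\eqref{QM} is equivalent to setting $G=0$.

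No other arrangement of the same material has a larger~$E$. Indeed, $W\leq\sup_XK(X,X)$, and symmetric decreasing rearrangement of~$\rho_X$ does not lower $K(X,X)$, by the Riesz inequality~\cite{lieb01}. For a spherical density, $K(X,X)=G\int_0^\infty dr\,m(r)^2/r^2$, where $m(r)$ is the enclosed mass. At given total mass and maximum density, $m(r)$ is largest for the homogeneous sphere. We treat matter as continuous throughout; the atomic correction to~$E$ matters only for radii of about a nanometer or less~\cite{grossardt24}.

\section{The Schr{\"o}dinger-Newton equation in an arbitrary experiment}\label{sec3}

By an {\em experiment} we mean the following. Both theories start from the same state. The system evolves for a total time~$T$, interrupted by any finite number of instantaneous operations and measurements with discrete outcomes. The Hamiltonian $H(t)$ and the later operations may depend on the earlier outcomes. At the end, one asks a yes-or-no question about the outcomes and the final state. If the probability of ``yes'' is $P$ under Eq.~\eqref{SN} and $P^{\rm QM}$ under Eq.~\eqref{QM}, we put
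\begin{equation}
    D\equiv P-P^{\rm QM}.
\end{equation}

A nonlinear theory must say whether a measurement updates the source of gravity~\cite{liu23,miki26}. We allow either choice for each measurement. One that does not update the source is a unitary coupling to an auxiliary system. One that does replaces $\mu_\Psi$ by the distribution conditioned on its outcome; we neglect light-travel times across the system. Likewise, a mixed initial state may be purified or may be regarded as the result of a measurement at $t=0$.

\subsection{The variance of the self-interacting potential}

We first show that, for every probability distribution~$\mu$, the potential~\eqref{V} satisfies
\begin{equation}
    \Var_\mu V\leq\frac{27}{256}E^2=\kappa^2E^2.
    \label{var}
\end{equation}
Only the symmetry of~$W$ and the inequalities $0\leq W\leq E$ are used. We choose units with $E=1$, take all integrals with respect to~$\mu$, and assume $\Var V>0$.

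Let $g\equiv V-\int V$. Let $\tilde W(X,X')$ be~$1$ where $g(X)+g(X')>0$ and $0$ elsewhere, and let $\tilde V$ be the potential that it generates through Eq.~\eqref{V}. Then
\begin{align}
    \Var V&=\frac12\iint W(X,X')\,[g(X)+g(X')]\nonumber\\
    &\leq\frac12\iint\tilde W(X,X')\,[g(X)+g(X')]\nonumber\\
    &=\int g\tilde V\leq\sqrt{\Var V\,\Var\tilde V}.
\end{align}
It therefore suffices to bound $\Var\tilde V$. With $A\equiv\{g>0\}$ and $B$ its complement, we have $\tilde W=1$ on $A\times A$ and $\tilde W=0$ on $B\times B$. Replacing $\tilde W$ by $1-\tilde W$ and exchanging $A$ with $B$ preserves this property and the variance. Thus we may assume $a\geq b>0$, where $a\equiv\mu(A)$ and $b\equiv\mu(B)=1-a$.

Now write $\tilde V=a+v_A$ on~$A$ and $\tilde V=v_B$ on~$B$. The functions $v_A$ and $v_B$ are the two marginals of $\tilde W$ on $A\times B$, and they have the same integral~$S$. Expanding
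\begin{equation}
    \iint_{A\times B}\left[\tilde W-\frac{v_A}{b}-\frac{v_B}{a}+\frac{S}{ab}\right]^2\geq0
\end{equation}
and using $\tilde W^2=\tilde W$ gives
\begin{equation}
    \frac1b\int_Av_A^2+\frac1a\int_Bv_B^2\leq S+\frac{S^2}{ab}.
\end{equation}
We multiply by~$a$ and use $a\geq b$ and $\int_Av_A^2\geq S^2/a$ to find
\begin{equation}
    \int_Av_A^2+\int_Bv_B^2\leq aS+\frac{S^2}{a}.
\end{equation}
Since $\int\tilde V=a^2+2S$, it follows that
\begin{align}
    \Var\tilde V&\leq a^3+3aS+\frac{S^2}{a}-(a^2+2S)^2\nonumber\\
    &=a^3(1-a)+a(3-4a)S-\frac{4a-1}{a}S^2.
\end{align}
Maximizing over real~$S$ and setting $u\equiv4a\in[2,4)$, we obtain
\begin{align}
    \Var\tilde V&\leq\frac{u^3(5-u)}{256(u-1)}\nonumber\\
    &=\frac{27}{256}-\frac{(u-3)^2(u^2+u-3)}{256(u-1)}.
\end{align}
The last fraction is nonnegative for $u\geq2$, which proves Eq.~\eqref{var}.

\subsection{The bound on probabilities}

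Let $\alpha$ list the outcomes on which the source has been conditioned so far. Let $\Psi_\alpha$ and $\Phi_\alpha$ be the corresponding states in the two theories, normalized so that their squared norms are the probabilities of~$\alpha$. Then $\Psi\equiv\bigoplus_\alpha\Psi_\alpha$ and $\Phi\equiv\bigoplus_\alpha\Phi_\alpha$ are unit vectors. A measurement with Kraus operators $M_o$ acts as $\Psi_\alpha\mapsto\bigoplus_oM_o\Psi_\alpha$. This is an isometry, and it is the same in both theories, so it preserves $\langle\Phi|\Psi\rangle$.

Between operations, we may multiply each $\Psi_\alpha$ by a time-dependent phase without changing any source or any probability. We choose the phase so that the difference of the Hamiltonians in the branch~$\alpha$ is $V_\alpha-\langle V_\alpha\rangle$. Here $V_\alpha$ and its mean are computed from the normalized~$\Psi_\alpha$. In the interaction picture of Eq.~\eqref{QM}, $\Phi$ is at rest, while
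\begin{equation}
    \hbar^2\|\partial_t\Psi\|^2=\sum_\alpha\|\Psi_\alpha\|^2\Var V_\alpha\leq\kappa^2E^2
\end{equation}
by Eq.~\eqref{var}. The distance $\arccos{\rm Re}\langle\Phi|\Psi\rangle$ on the unit sphere starts at zero and grows no faster than this speed. Therefore, at the end of the experiment,
\begin{equation}
    |\langle\Phi|\Psi\rangle|\geq\cos\theta,
    \quad
    \theta\equiv\kappa ET/\hbar,
    \label{overlap}
\end{equation}
as long as $\theta\leq\pi/2$. The largest difference of probabilities between two pure states is $(1-|\langle\Phi|\Psi\rangle|^2)^{1/2}$~\cite{helstrom76}. We conclude that
\begin{equation}
    |D|\leq\sin\theta,
    \label{bound}
\end{equation}
which is the upper bound in Eq.~\eqref{main}. In particular, no experiment distinguishes the two theories with certainty in a time shorter than
\begin{equation}
    T_*=\frac{8\pi}{3\sqrt3}\frac{\hbar}{E}\approx4.84\,\frac{\hbar}{E}.
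    \label{Tstar}
\end{equation}

Equation~\eqref{overlap} also limits what repetition can achieve. Consider $n$ runs of duration $T<T_*$, each starting afresh and each possibly chosen in view of the earlier results. The classical fidelity $\sum\sqrt{P P^{\rm QM}}$, summed over the records of one run, is at least $\cos\theta$. For $n$ runs it is at least $\cos^n\theta$, and processing the data cannot lower it. A decision with both error probabilities at most $\delta<1/2$ has fidelity at most $2\sqrt{\delta(1-\delta)}$. Thus
\begin{equation}
    n\geq\frac{\ln[4\delta(1-\delta)]}{2\ln\cos\theta}.
    \label{runs}
\end{equation}

\section{The Schr{\"o}dinger-Newton equation in optimal Stern-Gerlach-like experiments}\label{sec4}

From now on the system is a homogeneous sphere carrying a spin. We keep the kinetic term and use the full kernel~\eqref{Ksphere}.

\subsection{One narrow arm and one wide arm}\label{sec4a}

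Let the spin be $1/2$. We will keep one component in the regime $\sigma\ll R$ of Ref.~\cite{grossardt24} and send the other into the regime $\sigma\gg R$ of Ref.~\cite{aguiar23}. To this end, we apply for a time~$\tau$ a spin-dependent isotropic harmonic trap with frequencies
\begin{equation}
    \Omega_\downarrow=2\pi/\tau,
    \quad
    \Omega_\uparrow=\nu\,\Omega_\downarrow,
\end{equation}
where $\nu$ is a large odd integer. The center of mass starts in the ground state of the $\uparrow$ trap, and the spin in
\begin{equation}
    |\chi\rangle=\sqrt p\,|\!\uparrow\rangle+\sqrt{1-p}\,|\!\downarrow\rangle.
\end{equation}
Without gravity, the propagator over the time~$\tau$ is $-1$, so the interferometer closes exactly. In between, the solution $\Psi_0(t)$ consists of two centered Gaussians with variances
\begin{align}
    \sigma_\uparrow^2&=\hbar/(2m\nu\Omega_\downarrow),\\
    \sigma_\downarrow^2(t)&=\sigma_\uparrow^2\left(\cos^2\Omega_\downarrow t+\nu^2\sin^2\Omega_\downarrow t\right).
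\end{align}
As $\nu\to\infty$, we have $\sigma_\uparrow\to0$, and $\sigma_\downarrow\to\infty$ for all $t\neq0,\tau/2,\tau$.

Let $\Pi_\uparrow$ project on $|\!\uparrow\rangle$, and consider the trial state $\Psi_1\equiv e^{ipEt\,\Pi_\uparrow/\hbar}\Psi_0$. It satisfies Eq.~\eqref{SN} up to a residual of norm
\begin{equation}
    \zeta(t)=\|(U_{\Psi_1}+pE\,\Pi_\uparrow)\Psi_1\|.
\end{equation}
Denote by $\bar K_{\ell\ell'}$ the mean of~$K$ for two independent points drawn from the normalized packets $\ell$ and~$\ell'$. Their separation is Gaussian with variance $\sigma_\ell^2+\sigma_{\ell'}^2$. Hence $\bar K_{\uparrow\uparrow}\to E$, while $\bar K_{\uparrow\downarrow}$ and $\bar K_{\downarrow\downarrow}$ tend to zero at almost every~$t$. Since $|U_{\Psi_1}+pE\,\Pi_\uparrow|\leq E$, we have
\begin{equation}
    \zeta^2\leq E\left(E-\bar K_{\uparrow\uparrow}+\bar K_{\uparrow\downarrow}+\bar K_{\downarrow\downarrow}\right),
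\end{equation}
and $\int_0^\tau\zeta\,dt\to0$ by dominated convergence. For an exact solution~$\Psi$, Eq.~\eqref{lip} and Gr{\"o}nwall's inequality give
\begin{equation}
    \|\Psi-\Psi_1\|_{\tau}\leq e^{2E\tau/\hbar}\left[\|\Psi-\Psi_1\|_{0}+\frac1\hbar\int_0^\tau\zeta\,dt\right],
    \label{gronwall}
\end{equation}
where the subscript is the time. Therefore, in the limit $\nu\to\infty$, the center of mass returns to its initial state and the spin ends in
\begin{equation}
    |\chi'\rangle=\sqrt p\,e^{ipE\tau/\hbar}|\!\uparrow\rangle+\sqrt{1-p}\,|\!\downarrow\rangle.
\end{equation}

Up to a phase, $|\chi'\rangle=\cos\vartheta\,|\chi\rangle+\sin\vartheta\,|\chi_\perp\rangle$, with $|\chi_\perp\rangle$ a unit vector orthogonal to $|\chi\rangle$ and
\begin{equation}
    \sin\vartheta=2\sqrt{p(1-p)}\,|\sin(pE\tau/2\hbar)|.
\end{equation}
For short times, $\vartheta\approx p^{3/2}(1-p)^{1/2}E\tau/\hbar$. The coefficient is largest at $p=3/4$, where it equals~$\kappa$. We fix this value of~$p$.

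To reach the bound at finite times, we repeat the step $M$ times with $\tau=T/M$. After each step we apply the spin unitary that rotates the pair $(|\chi\rangle,|\chi_\perp\rangle)$ through the angle~$-\vartheta$. Under the SN equation, this returns $|\chi'\rangle$ to $|\chi\rangle$, so each step starts from the optimal state. By Eq.~\eqref{gronwall}, the accumulated error vanishes as $\nu\to\infty$ at fixed~$M$. Under standard quantum mechanics only the rotations act, and the final spin state is $\cos M\vartheta\,|\chi\rangle-\sin M\vartheta\,|\chi_\perp\rangle$. The best spin measurement then gives
\begin{equation}
    D=\left|\sin\left\{M\arcsin\left[\frac{\sqrt3}{2}\sin\frac{3ET}{8M\hbar}\right]\right\}\right|.
\end{equation}
This tends to $\sin(\kappa ET/\hbar)$ as $M\to\infty$ for $T\leq T_*$. For longer times one simply stops at~$T_*$. Together with Eq.~\eqref{bound}, this establishes Eq.~\eqref{main}.

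\subsection{Many narrow arms}\label{sec4b}

Expanding a massive packet beyond the size of the crystal is very demanding. The minority weight can instead be distributed among several narrow arms by an ordinary field gradient. Take a spin~$s$ with $N=2s+1$ levels~$|j\rangle$, where $\hat J|j\rangle=j|j\rangle$, and let
\begin{equation}
    H=-\frac{\hbar^2\nabla^2}{2m}+\frac m2\sum_{i=x,y,z}\Omega_i^2r_i^2-F(t)\,\hat J z.
\end{equation}
The constant frequencies $\Omega_i\geq0$ may vanish, or may describe a diamagnetic restoring force as in Ref.~\cite{li26}. Arm~$j$ is displaced by $j\xi(t)$ along the $z$~axis, where $m(\ddot\xi+\Omega_z^2\xi)=F$. We choose $F$ so that $\xi$ and $\dot\xi$ vanish at $t=0$ and $t=T$. Without gravity, the propagator is then a spin-independent operator times a known phase proportional to~$\hat J^2$, which we remove with a fixed spin gate.

The spin starts in a pure state with populations~$p_j$, which Eq.~\eqref{SN} conserves. The center of mass starts in any state with finite second moments, uncorrelated with the spin; a purified thermal state is allowed. Let $\Delta_0(t)$ be the three-dimensional root-mean-square width that it would have for $F=G=0$, and let $\Delta_{\max}$ be the maximum of $\Delta_0$ on $[0,T]$. We claim that self-gravity multiplies arm~$j$ by $e^{i\varphi_j}$, with
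\begin{equation}
    \varphi_j=\frac1\hbar\sum_kp_k\int_0^Tdt\,K(|j-k|\,|\xi(t)|),
    \label{phases}
\end{equation}
up to an error in the final state vector of norm at most
\begin{equation}
    \epsilon=\frac{25\sqrt2}{64}\frac{ET}{\hbar}\left(\frac{\Delta_{\max}}{R}+\frac{5GmT^2}{64R^3}\right).
    \label{eps}
\end{equation}
Every probability is then correct to within~$\epsilon$. The arms are allowed to overlap, and the splitting and recombination stages are included.

To prove this, let $\vec y\equiv\vec r-\hat J\xi\,\hat z$ be the displacement from the nominal trajectory, and let $\Delta(t)$ be its root-mean-square width in the exact SN state. In the Heisenberg picture of the potential generated by that state,
\begin{equation}
    m(\ddot y_i+\Omega_i^2y_i)=-\partial_iU_\Psi,
    \quad
    |\nabla U_\Psi|\leq f,
\end{equation}
with $f$ given in Eq.~\eqref{Ef}. The oscillator Green's function obeys $|\sin(\Omega_it)/\Omega_i|\leq t$, so
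\begin{equation}
    \Delta(t)\leq\Delta_0(t)+ft^2/2m.
\end{equation}
Equation~\eqref{phases} is exact for the potential obtained by setting $\vec y=\vec y\,'=0$ in $U_\Psi$, where the prime refers to the source point. Since $K$ has Lipschitz constant~$f$, the two potentials differ by at most $f\int|\vec y-\vec y\,'|\,d\mu_\Psi'$. By the Cauchy-Schwarz inequality, their difference applied to~$\Psi$ has norm at most
\begin{equation}
    f\left[\iint|\vec y-\vec y\,'|^2\,d\mu_\Psi\,d\mu_\Psi'\right]^{1/2}=\sqrt2\,f\Delta(t).
\end{equation}
Duhamel's formula bounds the final error by $(\sqrt2f/\hbar)\int_0^T\Delta\,dt$, which is at most~$\epsilon$.

\subsection{A null test of linearity}\label{sec4c}

A phase shift can be imitated by a stray field, and a loss of contrast by decoherence. Tests of nonlinearity therefore compare different input states~\cite{weinberg89,bollinger89,li26}, and the underlying principle is that a linear evolution respects mixtures~\cite{gisin90}. Random inputs have also been used to benchmark gravity against a whole class of channels~\cite{lami24}. We now choose random inputs and readouts that cancel {\em every} linear evolution at no cost in signal.

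In each run, draw a level~$h$ uniformly, and draw independent fair signs $\eta_j=\pm1$. Define
\begin{equation}
    |a\rangle\equiv\eta_h|h\rangle,
    \quad
    |b\rangle\equiv\frac{1}{\sqrt{N-1}}\sum_{j\neq h}\eta_j|j\rangle,
\end{equation}
and prepare $|\chi\rangle=\sqrt p\,|a\rangle+\sqrt{1-p}\,|b\rangle$. The populations are $p_h=p$ and $p_j=q\equiv(1-p)/(N-1)$ for $j\neq h$. Run the interferometer of Sec.~\ref{sec4b}, always with the same fields, and measure
\begin{equation}
    Y\equiv i\left(|a\rangle\langle b|-|b\rangle\langle a|\right).
\end{equation}
Answer ``yes'' for the outcome~$+1$ and ``no'' for~$-1$. If the outcome is~$0$, or if the crystal is lost, toss a fair coin. Then $P=(1+\overline{\langle Y\rangle})/2$, where the bar averages over $h$ and~$\eta$.

The matrix elements of the input and of the readout are
\begin{align}
    \langle j|\chi\rangle\langle\chi|k\rangle&=\eta_j\eta_k\sqrt{p_jp_k},\\
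    \langle j'|Y|k'\rangle&=i\,\eta_{j'}\eta_{k'}\frac{\delta_{j'h}-\delta_{k'h}}{\sqrt{N-1}}.
\end{align}
The second vanishes for $j'=k'$. For $j'\neq k'$, their product survives the average over signs only if $\{j,k\}=\{j',k'\}$. In that case only $h=j'$ and $h=k'$ contribute, and they give opposite amounts, $\pm i\sqrt{pq/(N-1)}$. Hence
\begin{equation}
    \overline{|\chi\rangle\langle\chi|\otimes Y}=0.
\end{equation}
In any linear theory, the passage through the apparatus acts on the spin density matrix as some linear map~$\Lambda$. The last identity gives $\overline{{\rm tr}[Y\Lambda(|\chi\rangle\langle\chi|)]}=0$, and so
\begin{equation}
    P^{\rm QM}=\tfrac12
    \label{null}
\end{equation}
exactly, for every~$\Lambda$. This covers stray fields, thermal motion, rotation, imperfect recombination, spin relaxation, and losses. The map may drift and may depend on earlier runs, since the answers remain independent fair coin tosses. We assume only that the spin preparation and readout are as specified, and that the current values of $h$ and~$\eta$ do not otherwise affect the apparatus or the motion.

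For the SN equation, we insert $p_k=q+(p-q)\delta_{kh}$ in Eq.~\eqref{phases} and find
\begin{align}
    \varphi_h-\varphi_k&=(p-q)\,w_{hk}+\gamma_h-\gamma_k,\\
    w_{hk}&\equiv\frac1\hbar\int_0^Tdt\,\big[E-K(|h-k|\,|\xi(t)|)\big].
\end{align}
The phases $\gamma_j=(q/\hbar)\sum_k\int dt\,K(|j-k|\,|\xi|)$ do not depend on the draw, and stray phases can be included in them. For a given draw, $\langle Y\rangle$ is $2\sqrt{p(1-p)}$ times the mean of $\sin(\varphi_h-\varphi_k)$ over $k\neq h$. Averaging over~$h$ and pairing $(h,k)$ with $(k,h)$, we obtain, to within~$\epsilon$,
\begin{equation}
    D=\frac{\sqrt{p(1-p)}}{N(N-1)}\sum_{h\neq k}\sin[(p-q)w_{hk}]\cos(\gamma_h-\gamma_k).
    \label{DN}
\end{equation}
Uncompensated phases can reduce the signal, but they cannot create one. We cancel the $\gamma_j$ with the fixed spin gate.

If neighboring arms are many radii apart for most of the run, then $w_{hk}\to ET/\hbar$. For weak signals, Eq.~\eqref{DN} becomes $D=\kappa_NET/\hbar$, with
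\begin{equation}
    \kappa_N=\sqrt{p(1-p)}\,\frac{Np-1}{N-1}.
\end{equation}
The best weight solves $4Np^2-(3N+2)p+1=0$, so that
\begin{equation}
    p=\frac{3N+2+\sqrt{9N^2-4N+4}}{8N}.
    \label{popt}
\end{equation}
As $N\to\infty$, we have $p\to3/4$ and $\kappa_N\to\kappa$. The null test thus approaches the bound~\eqref{bound} for weak signals, although that bound allows the apparatus to be perfectly known.

Finally, by Hoeffding's inequality, placing the threshold for the frequency of ``yes'' at $(1+D)/2$ makes both error probabilities at most~$\delta$ once
\begin{equation}
    n\geq2\ln(1/\delta)/D^2.
    \label{enough}
\end{equation}
For large~$N$, weak signals, and small~$\delta$, this is a factor of two above the general lower bound~\eqref{runs}.

\section{Physical results}\label{sec5}

The two-arm phases of Refs.~\cite{aguiar23,grossardt24,li26} have, at leading order, the form $\Delta\varphi=w\cos2\beta$ with $0\leq w\leq ET/\hbar$. Whatever the weights and the spin measurement, such a phase gives
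\begin{equation}
    |D|\leq\sin2\beta\,\left|\sin\frac{\Delta\varphi}{2}\right|\leq\frac{ET}{4\hbar}.
    \label{twoarm}
\end{equation}
It never gives certainty, because $|D|=1$ would require $\beta=\pi/4$, where the phase vanishes. Table~\ref{tab} compares Eq.~\eqref{twoarm} with the multi-arm test. By Eq.~\eqref{enough}, the number of runs scales as $D^{-2}$. Three arms, as provided by the sublevels of a nitrogen-vacancy center, already beat two, and eight arms reach more than $95\%$ of the largest possible weak signal. These gains presuppose well-separated neighbors; otherwise Eq.~\eqref{DN} must be evaluated on the actual trajectories.

\begin{table}
\caption{Optimal weight~\eqref{popt}, weak-signal coefficient, and number of runs relative to two arms. The last row is the limit set by Eq.~\eqref{bound}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$s$ & $N$ & $p$ & $\kappa_N$ & $(\kappa_2/\kappa_N)^2$\\
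\hline
$1/2$ & 2 & 0.854 & 0.250 & 1\\
$1$ & 3 & 0.814 & 0.281 & 0.79\\
$3/2$ & 4 & 0.797 & 0.293 & 0.73\\
$7/2$ & 8 & 0.772 & 0.310 & 0.65\\
$\infty$ & $\infty$ & $3/4$ & $3\sqrt3/16$ & $16/27$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Consider the ytterbium crystal of Ref.~\cite{aguiar23}, with density $6.9\times10^3\,{\rm kg/m^3}$ and $R=0.5\,\mu{\rm m}$. It has $E/\hbar\approx20\,{\rm s^{-1}}$, so the shortest time for a decision in a single run is $T_*\approx0.24\,{\rm s}$. In that time the protocol of Ref.~\cite{aguiar23}, with $\sigma=5\,\mu{\rm m}$ and $w=\sqrt{2/\pi}\,Gm^2T/\hbar\sigma$, gives $|D|\lesssim0.01$. (That value of~$w$ uses the potential at the center of the packet. To first order in~$G$ the spin records the average over the packet, which is smaller by a factor of~$\sqrt2$.)

As an example with all errors of the model bounded, take the same material with $R=0.2\,\mu{\rm m}$, $s=7/2$, and $T=2\,{\rm s}$ of free flight. Then $m=2.3\times10^{-16}\,{\rm kg}$ and $ET/\hbar=0.406$. We adopt the gradient of $1\,{\rm T}/\mu{\rm m}$ used in Ref.~\cite{aguiar23}, with a $g$~factor of~$2$. Accelerating for $15\,{\rm ms}$ and decelerating for $15\,{\rm ms}$ separates neighboring arms by $18\,\mu{\rm m}=90R$, and the reverse sequence closes the interferometer. Counting only the time at full separation, we have $w_{hk}\geq0.390$. A minimum-uncertainty packet of width $\sqrt{\hbar T/2m}=0.68\,{\rm nm}$ per axis has $\Delta_{\max}<1.7\,{\rm nm}$, so $\epsilon<0.002$. Equations~\eqref{DN} and~\eqref{bound} then give
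\begin{equation}
    0.117\leq D\leq0.132.
\end{equation}
The lower end exceeds the value $0.102$ that Eq.~\eqref{twoarm} allows for ideal two-arm schemes. About $10^3$ runs suffice for $\delta=10^{-3}$. This example is a benchmark rather than a design, since it omits diamagnetism and decoherence.

The bound also constrains proposals that have already been made. The terrestrial design of Ref.~\cite{li26} has $ET/\hbar\approx0.010$, and it is estimated there that about $10^4$ runs resolve the phase. By Eq.~\eqref{runs}, a decision with both errors below $5\%$ requires more than $1.5\times10^5$ runs with that crystal and that duration, whatever the protocol within each run.

\section{Conclusions}\label{sec6}

The Di{\'o}si-Penrose energy was introduced as a collapse rate. We have shown that it also fixes exactly how fast the SN equation can be told apart from standard quantum mechanics. The limit is Eq.~\eqref{main}, and its upper bound applies to any arrangement of bodies and any control. In particular, nonlinear amplification cannot compensate for a small mass or a short run. Two-arm interferometers with equal packets fall short of the limit by a factor of $27/16$ in the number of runs. The gap is closed by concentrating three quarters of the weight and dispersing the rest. The multi-arm version of this state gives a test whose null value is the same in every linear theory.

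The gain over the best earlier proposals is a constant factor, and Eq.~\eqref{bound} shows that no larger gain exists. The supremum is approached in a limit of strong fields or large spin, and we have not optimized under a constraint on the available force. Decoherence invalidates neither the upper bound nor the null value~\eqref{null}, but it lowers the attainable signal. Finding the best protocol at a given decoherence rate remains open.

\begin{thebibliography}{99}

\bibitem{diosi84} L. Di{\'o}si, Phys. Lett. A {\bf 105}, 199 (1984).

\bibitem{penrose96} R. Penrose, Gen. Relativ. Gravit. {\bf 28}, 581 (1996).

\bibitem{yang13} H. Yang, H. Miao, D.-S. Lee, B. Helou, and Y. Chen, Phys. Rev. Lett. {\bf 110}, 170401 (2013).

\bibitem{grossardt16} A. Gro{\ss}ardt, J. Bateman, H. Ulbricht, and A. Bassi, Phys. Rev. D {\bf 93}, 096003 (2016).

\bibitem{hatifi20} M. Hatifi and T. Durt, arXiv:2006.07420.

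\bibitem{grossardt21} A. Gro{\ss}ardt, Class. Quantum Grav. {\bf 38}, 245009 (2021).

\bibitem{aguiar23} G. H. S. Aguiar and G. E. A. Matsas, arXiv:2310.18072.

\bibitem{grossardt24} A. Gro{\ss}ardt, Phys. Rev. D {\bf 109}, L021904 (2024).

\bibitem{li26} J. Li, A. Geraci, M. Hosseini, D. Miki, Y. Chen, and S. Shahriar, arXiv:2612.12555.

\bibitem{childs16} A. M. Childs and J. Young, Phys. Rev. A {\bf 93}, 022314 (2016).

\bibitem{anandan90} J. Anandan and Y. Aharonov, Phys. Rev. Lett. {\bf 65}, 1697 (1990).

\bibitem{childs00} A. M. Childs, J. Preskill, and J. Renes, J. Mod. Opt. {\bf 47}, 155 (2000).

\bibitem{aharonov02} Y. Aharonov, S. Massar, and S. Popescu, Phys. Rev. A {\bf 66}, 052107 (2002).

\bibitem{ahlswede78} R. Ahlswede and G. O. H. Katona, Acta Math. Acad. Sci. Hungar. {\bf 32}, 97 (1978).

\bibitem{bell92} F. K. Bell, Linear Algebra Appl. {\bf 161}, 45 (1992).

\bibitem{caro00} Y. Caro and R. Yuster, Ars Combin. {\bf 57}, 151 (2000).

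\bibitem{tilly21} J. Tilly, R. J. Marshman, A. Mazumdar, and S. Bose, Phys. Rev. A {\bf 104}, 052416 (2021).

\bibitem{braccini23} L. Braccini, M. Schut, A. Serafini, A. Mazumdar, and S. Bose, arXiv:2312.05170.

\bibitem{giulini14} D. Giulini and A. Gro{\ss}ardt, New J. Phys. {\bf 16}, 075005 (2014).

\bibitem{diosi87} L. Di{\'o}si, Phys. Lett. A {\bf 120}, 377 (1987).

\bibitem{diosi07} L. Di{\'o}si, J. Phys. A {\bf 40}, 2989 (2007).

\bibitem{lieb01} E. H. Lieb and M. Loss, {\em Analysis}, 2nd ed. (American Mathematical Society, Providence, 2001), Theorem 3.7.

\bibitem{liu23} Y. Liu, H. Miao, Y. Chen, and Y. Ma, Phys. Rev. D {\bf 107}, 024004 (2023).

\bibitem{miki26} D. Miki, Y. Chen, Y. Ma, Y. Liu, and S. M. Shahriar, arXiv:2611.31247.

\bibitem{helstrom76} C. W. Helstrom, {\em Quantum Detection and Estimation Theory} (Academic Press, New York, 1976).

\bibitem{weinberg89} S. Weinberg, Phys. Rev. Lett. {\bf 62}, 485 (1989).

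\bibitem{bollinger89} J. J. Bollinger, D. J. Heinzen, W. M. Itano, S. L. Gilbert, and D. J. Wineland, Phys. Rev. Lett. {\bf 63}, 1031 (1989).

\bibitem{gisin90} N. Gisin, Phys. Lett. A {\bf 143}, 1 (1990).

\bibitem{lami24} L. Lami, J. S. Pedernales, and M. B. Plenio, Phys. Rev. X {\bf 14}, 021022 (2024).

\end{thebibliography}

\end{document}
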